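\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\sA{\mathcal{A}}
\def\sF{\mathcal{F}}
\def\sM{\mathcal{M}}
\def\sO{\mathcal{O}}
\def\sZ{\mathcal{Z}}
\def\hh{\mathsf{h}}
\def\vv{\mathsf{v}}
\def\half{\tfrac12}
\def\Ht{H^{\mathrm t}}
\def\Hs{H^{\mathrm s}}
\def\Vt{V^{\mathrm t}}
\def\Vs{V^{\mathrm s}}

\title[Corner percolation rectangle exchanges]{Periodic and aperiodic points of the corner percolation rectangle exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hooper introduced a renormalizable family $\{\Psi_{\alpha,\beta}\}$ of rectangle exchange maps, and proved that the periodic points have full area for almost all, but not all, irrational parameters. We show that they have full area exactly when $\sum_k\min(f^k(\alpha),f^k(\beta))$ diverges, where $f$ is the renormalization map. The exceptional parameters have Hausdorff dimension two, even when the area of the periodic points is prescribed. This answers two questions of Hooper. We also prove that the aperiodic set is always minimal and carries one or two ergodic measures, and we determine which case occurs. For almost every parameter, the aperiodic set has Hausdorff dimension two.
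\end{abstract}
\maketitle

\section{Introduction}
A \emph{rectangle exchange map} cuts its domain into finitely many rectangles and rearranges them by translations. Its periodic points lie in rectangular islands, and a basic problem is to decide whether these islands fill the domain up to a set of zero area. In this paper, we solve this problem for every member of the two-parameter family introduced by Hooper \cite{H13}.

Let $\chi:\R/\Z\to\{\pm1\}$ equal $1$ on $[0,\half)$ and $-1$ on $[\half,1)$. Let $Y$ be the quotient of $\R^2$ by the lattice spanned by $(\half,\half)$ and $(-\half,\half)$, and let $N=\{(\pm1,0),(0,\pm1)\}$. For $\alpha,\beta\in[0,\half]$, the map $\Psi=\Psi_{\alpha,\beta}$ of $Y\times N$ is
$$\Psi\big((x,y),(a,b)\big)=\big((x+sb\alpha,\,y+sa\beta),(sb,sa)\big),\qquad s=\chi(x)\chi(y).$$
We write $\sA\subset Y\times N$ for the set of aperiodic points, $\lambda$ for normalized Lebesgue measure, and $M(\alpha,\beta)=1-\lambda(\sA)$. Renormalization acts on each parameter by the map $f$ which sends $t$ to the distance from $\frac{t}{1-2t}$ to the nearest integer. Except in Remark \ref{rem:rational}, $\alpha$ and $\beta$ are irrational, and we put $\alpha_k=f^k(\alpha)$ and $\beta_k=f^k(\beta)$.

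Hooper proved that $M=1$ for almost every parameter, that $M<1$ on a dense set of irrational parameters, and that $M$ can be arbitrarily small. He asked for a characterization of the set $\{M\neq1\}$ and for its Hausdorff dimension \cite[\S1]{H13}. Our first two theorems give the answers.

\begin{theorem}[Periodicity Criterion]\label{thm:criterion}
Let $\mu_k=\min(\alpha_k,\beta_k)$. Then
$$\prod_{k=0}^\infty\frac{1-2\mu_k}{1+2\mu_k}\ \le\ 1-M(\alpha,\beta)\ \le\ \exp\Big(-\frac25\sum_{k=0}^\infty\mu_k\Big).$$
In particular, $M(\alpha,\beta)=1$ if and only if $\sum_k\mu_k=\infty$.
\end{theorem}

\begin{theorem}[Level Sets]\label{thm:level}
For every $t\in(0,1)$, the irrational pairs with $M(\alpha,\beta)=t$ form a set of Hausdorff dimension two. The irrational pairs with $M<1$ meet every nonempty open subset of $(0,\half)^2$ in a set of Hausdorff dimension two.
\end{theorem}

The criterion can be read off from digits. Define integers $m_k,n_k\ge0$ and signs $r_k,s_k$ by
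\begin{equation}\label{eq:digits}
\frac{\alpha_k}{1-2\alpha_k}=m_k+r_k\alpha_{k+1},\qquad \frac{\beta_k}{1-2\beta_k}=n_k+s_k\beta_{k+1}.
\end{equation}
The \emph{digits} $(m_k,r_k)$ form the \emph{itinerary} of $\alpha$. The digit $(0,-1)$ never occurs. We call $(0,1)$ \emph{idle} and the other digits \emph{active}; the $k$-th digit is active exactly when $\alpha_k>\frac14$. The itineraries of irrationals are precisely the sequences with infinitely many active digits \cite[\S9.1]{H13}. An idle digit lowers $\frac1{2\alpha_k}$ by one. So if exactly $w$ idle digits, starting at time $k$, precede the next active one, then
\begin{equation}\label{eq:wait}
w+1<\frac1{2\alpha_k}<w+2.
\end{equation}
Hence $M<1$ if and only if $\sum_k(1+w_k)^{-1}<\infty$, where $w_k$ is the time one must wait, from time $k$, until both parameters have been active. For example, suppose the active digits belong alternately to $\alpha$ and $\beta$, at successive distances $\gamma_1,\gamma_2,\dots$. Then $M<1$ if and only if $\sum\gamma_i/\gamma_{i+1}<\infty$.

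\subsection{Dynamics on the aperiodic set}
The minimality and unique ergodicity of $\Psi$ on $\sA$ are also left open in \cite{H13}. Minimality always holds, while unique ergodicity can fail.

\begin{theorem}[Invariant Measures]\label{thm:measures}
The set $\sA$ is nonempty, and every forward orbit in $\sA$ is dense in $\sA$. If
\begin{equation}\label{eq:two}
\sum_k\frac{n_k}{m_k+1}<\infty\qquad\text{or}\qquad\sum_k\frac{m_k}{n_k+1}<\infty,
\end{equation}
then $\sA$ carries exactly two ergodic invariant probability measures. Otherwise it carries exactly one, and every orbit in $\sA$ equidistributes to it. When $M<1$ the second case holds, and the measure is normalized Lebesgue measure on $\sA$.
\end{theorem}

For instance, $m_k=k^2+1$ and $n_k=1$ give two ergodic measures. Our last theorem shows that the almost everywhere result of \cite{H13} cannot be strengthened to a bound on dimension.

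\begin{theorem}[Typical Dimension]\label{thm:typical}
For almost every $(\alpha,\beta)$, the null set $\sA$ has Hausdorff dimension two.
\end{theorem}

\subsection{Overview}
Each renormalization discards some periodic islands, and $1-M$ is the limit of the areas $u_k$ remaining after $k$ renormalizations. The return times which determine $u_k$ are governed by a cocycle found in \cite{H13}. We use it as follows.
\begin{enumerate}
\item In suitable coordinates the cocycle is three dimensional and preserves a cone. The cone shows that the proportion of area lost at time $k$ is at most $4\mu_k$.
\item The loss at a single time can be much smaller than $\mu_k$. But over a whole stretch between consecutive active times, it is comparable to the sum of the $\mu_k$. This gives Theorem \ref{thm:criterion}.
\item The dual recursion is projectively contracting. As a result, an invariant measure on $\sA$ is determined by its mean displacement, which leads to Theorem \ref{thm:measures}.
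\item If the parameters take turns being active, the lengths of the pauses can be used to steer $M$ to any value. Few pauses are needed, so they cost no dimension.
\end{enumerate}

\subsection{Background}
The orbits of $\Psi$ follow the curves of T\'oth's corner percolation model. For independent unbiased signs these curves are almost surely closed, by a theorem of Pete \cite{Pete}. For biased signs there are infinite curves \cite{H11,MMS}. Here the signs come from rotations, and have no bias.

The closest earlier work is \cite{H13}, and the renormalization and cocycle of section \ref{sect:towers} are taken from it. It is shown there that $\sum\alpha_k\beta_k=\infty$ implies $M=1$ \cite[\S8.1]{H13}. That condition is not necessary, as the example $\gamma_i=2^i$ above shows. The examples with $M<1$ in \cite[\S8.2]{H13} use alternating pauses growing sufficiently fast, and our proof of Theorem \ref{thm:level} builds on this pattern.

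For other piecewise isometries, full measure of the periodic points was proved in \cite{AKT}. Minimality and unique ergodicity on aperiodic components were proved in \cite{Low} under a recursive tiling hypothesis. Aperiodic sets in renormalizable one-parameter families are studied in \cite{Sch,BB}. Counting invariant measures through towers is a standard method for interval exchanges \cite{Keane,Veech}. Inserting sparse digits without losing dimension is a standard device in the dimension theory of continued fractions, for which see \cite{Good}.

\subsection{Outline}
Section \ref{sect:towers} sets up the towers and the cocycle. Theorem \ref{thm:criterion} is proved in section \ref{sect:criterion}, and Theorem \ref{thm:measures} in section \ref{sect:measures}. Section \ref{sect:param} concerns the parameter space and contains the proofs of Theorems \ref{thm:level} and \ref{thm:typical}. When $k$ is fixed we often omit it, and use a prime for the index $k+1$.

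\section{Renormalization towers}\label{sect:towers}
\subsection{Coding}
Let $\chi_-$ be the left continuous version of $\chi$. Let $\Omega_\alpha\subset\{\pm1\}^\Z$ consist of the sequences $(\chi(x+i\alpha))_i$ and $(\chi_-(x+i\alpha))_i$ for $x\in\R/\Z$. This set is compact and invariant under the shift $\sigma$. The point $x$ is a continuous function of the sequence. There are two sequences over each point of $\{0,\half\}+\alpha\Z$ and one over every other point.

On $X_k=\Omega_{\alpha_k}\times\Omega_{\beta_k}\times\{\hh,\vv\}$, define a homeomorphism $\Theta$ by
$$\Theta(\omega,\eta,\hh)=(\sigma^{\eta_0}\omega,\eta,\vv),\qquad\Theta(\omega,\eta,\vv)=(\omega,\sigma^{\omega_0}\eta,\hh).$$
We regard $\omega$ and $\eta$ as labels on the columns and rows of $\Z^2$. An orbit is then a walk which alternates horizontal and vertical steps, in the direction given by the label of the current row or column. It is periodic exactly when the walk closes up. The map $\Theta$ is Hooper's map $\Phi$ restricted to one of the two invariant halves found in \cite{H11}.

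Let $x,y$ be the points coded by $\omega,\eta$. Define the continuous map $\pi:X_0\to Y\times N$ by
$$\pi(\omega,\eta,\hh)=\big((x,y),(0,\omega_0)\big),\qquad\pi(\omega,\eta,\vv)=\big((x,y),(\eta_0,0)\big).$$
A point of $Y$ has two lifts to $\R^2/\Z^2$, and both $\chi(x)$ and $\chi(y)$ change sign between them. So $\pi$ restricts to a bijection on the pairs coded using $\chi$, and this bijection conjugates $\Theta$ to $\Psi$. We also write $\lambda$ for normalized Lebesgue measure on each $X_k$. If $\sZ\subset X_0$ is the set of aperiodic points of $\Theta$, then $1-M=\lambda(\sZ)$.

\subsection{The substitution}
A point $(\omega,\eta,\hh)$ has \emph{type} $\hh^e_{pq}$ if $\eta_0=e$ and its step joins two columns labeled $p$ and $q$, read from left to right. The types $\vv^e_{pq}$ are defined symmetrically. A type is \emph{straight} if $p=q$ and is a \emph{turn} otherwise. In $X_k$, each horizontal turn has measure $\alpha_k/4$ and each horizontal straight type has measure $(\half-\alpha_k)/4$. The same holds for vertical types with $\beta_k$.

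An entry of a sequence is \emph{kept} if it is not part of a subword $-+$. For $\omega\in\Omega_{\alpha_{k+1}}$, form $\iota(\omega)$ by inserting $(-+)^{j(pq)}$ between any two consecutive entries $p,q$, leaving the zeroth entry in place. Here
$$j(-+)=m_k+\tfrac{r_k+1}2,\qquad j(+-)=m_k+\tfrac{r_k-1}2,\qquad j(++)=j(--)=m_k.$$
Define $\iota$ on $\Omega_{\beta_{k+1}}$ in the same way using $(n_k,s_k)$, and on $X_{k+1}$ coordinatewise.

\begin{theorem}[Renormalization {\cite[\S\S5.3, 5.5, 6.1, 7.3]{H13}}]\label{thm:ren}\quad
\begin{enumerate}
\item The map $\iota$ is a homeomorphism from $\Omega_{\alpha_{k+1}}$ onto the sequences in $\Omega_{\alpha_k}$ whose zeroth entry is kept. On each of the sets $\{\omega_0=\pm1\}$, it acts on $x$ by an affine map whose slope has absolute value $1-2\alpha_k$.
\item The first return map of $\Theta$ to $\iota(X_{k+1})$ is $\iota\Theta\iota^{-1}$. An orbit in $X_k$ either meets $\iota(X_{k+1})$ in both time directions or has period four. If $z$ is periodic, then $\iota(z)$ has strictly larger period.
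\item Let $z\in X_{k+1}$ have type $\hh^e_{pq}$, and let $j=j(pq)$. Before returning, $\iota(z)$ makes $2j+1$ horizontal steps of sign $e$, which cross the consecutive pairs of $p(-+)^jq$ in the direction $e$. Between them it makes $j$ steps of type $\vv^+_{ee}$ and $j$ of type $\vv^-_{ee}$, in alternation. The symmetric statement holds for vertical types.
\end{enumerate}
\end{theorem}

The insertion rule is stated in \cite{H13} only almost everywhere, so we check that it holds everywhere. For a $\chi$-coding, the kept points are those with $x\in[\alpha,1-\alpha)$. Put $\tilde x=\frac{x-\alpha}{1-2\alpha}$, so that $\chi(\tilde x)=\chi(x)$. The next kept point comes after $\lfloor\tilde x+m+r\alpha'\rfloor$ copies of $-+$, and has coordinate $\tilde x+r\alpha'$ modulo one. This number of copies is $j(pq)$. When $r=-1$, we use $\chi(t)=\chi_-(\half-t)$ to pass to the rotation by $\alpha'$. The $\chi_-$-codings are treated in the same way.

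To see (3), take $e=+$. Since $\eta_0=+$ is kept, $\eta_{-1}=+$. So the walk moves right within rows $0$ and $-1$, going down in each inserted $-$ column and up in each inserted $+$ column.

We will need the number of occurrences of each pair in the word $p(-+)^jq$. With brackets denoting indicator functions, and because $j(-+)\ge1$, these are
\begin{equation}\label{eq:count}
\begin{array}{c|c|c|c}
-+&+-&++&--\\\hline
j&j+[pq=+-]-[pq=-+]&[q=+]&[p=-]
\end{array}
\end{equation}

Let $\sO_k\subset X_0$ be the union of the orbits meeting $\iota^k(X_k)$. It is a disjoint union of sixteen \emph{towers}, one over each type in $X_k$, and the floors of these towers are open and closed. By (2), $\sZ=\bigcap_k\sO_k$. So $\sZ$ is compact and nonempty, and
$$u_k:=\lambda(\sO_k)\searrow1-M.$$
Define
$$D^\alpha_k=\prod_{i<k}(1-2\alpha_i),\qquad D^\beta_k=\prod_{i<k}(1-2\beta_i),\qquad d_k=D_k^\alpha D_k^\beta.$$
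These tend to zero, since an active digit contributes a factor less than $\half$. By (1) and (3), each floor of level $k$ lies in a single type of $X_0$, and $\pi$ maps it into a rectangle with sides at most $D^\alpha_k/2$ and $D_k^\beta/2$. Its measure is $d_k$ times the measure of the corresponding type in $X_k$.

\subsection{The return time cocycle}
By induction and \eqref{eq:count}, the height of a tower does not depend on $e$, and is the same for $++$ and $--$. Let $\Hs_k$ be the height of the straight horizontal towers, and let $\Ht_k$ be the mean of the heights for $\hh^e_{-+}$ and $\hh^e_{+-}$. Define $\Vs_k$ and $\Vt_k$ similarly. From \eqref{eq:count},
\begin{equation}\label{eq:heights}
\Hs_{k+1}=\Hs_k+2m_k(\Ht_k+\Vs_k),\qquad\Ht_{k+1}=\Hs_k+(2m_k+r_k)(\Ht_k+\Vs_k),
\end{equation}
and symmetrically for the vertical heights. This is the cocycle of \cite[\S7]{H13}. We use the coordinates
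$$W=\Hs+\Vs,\qquad P=\Ht+\Vs,\qquad Q=\Vt+\Hs,$$
and write $G=P+Q-W=\Ht+\Vt$. Then $W_0=P_0=Q_0=2$, and
\begin{equation}\label{eq:cocycle}
W'=W+2mP+2nQ,\qquad P'=W'+rP,\qquad Q'=W'+sQ.
\end{equation}
Adding up the floors gives $u_k=d_kU_k$, where
\begin{equation}\label{eq:U}
U=\alpha\Ht+(\half-\alpha)\Hs+\beta\Vt+(\half-\beta)\Vs=(\half-\alpha-\beta)W+\alpha P+\beta Q.
\end{equation}

\begin{lemma}[Invariant Cone]\label{lem:cone}
At every level, $\Ht\ge\Hs/2$, $\Vt\ge\Vs/2$ and $|P-Q|\le W$. In particular $P,Q,G\ge W/2$ and $\frac13\le P/Q\le3$.
\end{lemma}
\begin{proof}
The first two inequalities follow from \eqref{eq:heights}, since $2m+r\ge m$. For the third, we use induction and $P'-Q'=rP-sQ$. If $r=s$, then $|P'-Q'|\le W\le W'$. Otherwise, say $s=-1$. Then $n\ge1$, and $|P'-Q'|=P+Q\le W+2Q\le W'$.
\end{proof}

Let $A_k$ be the horizontal displacement of the walk along the tower of type $\hh^+_{++}$, and let $\hat A_k$ be its mean over the towers $\hh^+_{-+}$ and $\hh^+_{+-}$. Vertical towers have no horizontal displacement. So $A_0=\hat A_0=1$, and
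\begin{equation}\label{eq:A}
A'=A+2m\hat A,\qquad\hat A'=A'+r\hat A,\qquad 1/D^\alpha_k=(1-2\alpha_k)A_k+2\alpha_k\hat A_k.
\end{equation}
The last identity follows by induction from \eqref{eq:digits}. Define $B_k,\hat B_k$ in the same way using $\beta$. An idle digit of $\alpha$ increases $\hat A/A$ by one. By \eqref{eq:cocycle} and \eqref{eq:A},
\begin{equation}\label{eq:reset}
m_k\ge1\quad\Longrightarrow\quad\hat A_{k+1}/A_{k+1}\in[\half,\tfrac32]\quad\text{and}\quad P_{k+1}/W_{k+1}\in[\half,\tfrac32].
\end{equation}

\section{The periodicity criterion}\label{sect:criterion}
Let $\ell_k=1-u_{k+1}/u_k$, so that $1-M=\prod_k(1-\ell_k)$. Call $k$ an \emph{active time} if $m_k+n_k\ge1$. Cut the nonnegative integers into finite \emph{blocks} by cutting just after each active time. Theorem \ref{thm:criterion} follows at once from the next lemma.

\begin{lemma}[Loss Lemma]
For every $k$, we have $\ell_k\le4\mu_k/(1+2\mu_k)$. For every block $I$, we have $\sum_{k\in I}\ell_k\ge\frac25\sum_{k\in I}\mu_k$.
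\end{lemma}
\begin{proof}
By \eqref{eq:cocycle} and \eqref{eq:digits},
$$U'=\half W'+r\alpha'P+s\beta'Q=\half W+\frac{\alpha}{1-2\alpha}P+\frac{\beta}{1-2\beta}Q.$$
Multiplying out gives $(1-2\alpha)(1-2\beta)U'=U-2\alpha\beta G$. Hence
\begin{equation}\label{eq:loss}
\ell_k=2\alpha_k\beta_kG_k/U_k.
\end{equation}

For the upper bound, assume by symmetry that $\alpha\le\beta$. We must show that the quantity $2U-\beta(1+2\alpha)G$ is nonnegative. With $\alpha,W,P,Q$ fixed, it is affine in $\beta\in[\alpha,\half]$. Its values at the two endpoints are
$$(1-2\alpha)(W+\alpha G)\qquad\text{and}\qquad(\half-\alpha)(W-P+Q).$$
Both are nonnegative by Lemma \ref{lem:cone}.

For the lower bound, put $\hat\mu_k=\max(\alpha_k,\beta_k)$ and $\theta_k=G_k/W_k$. Equation \eqref{eq:U} gives $U\le\hat\mu G+W/2$. So by \eqref{eq:loss},
$$\ell_k\ge2\mu_k\,\frac{\theta_k}{\theta_k+1/(2\hat\mu_k)}.$$
Let $I=\{k_0,\dots,k_0+g-1\}$ and $k=k_0+i\in I$. When both digits are idle, \eqref{eq:cocycle} gives $\theta'=\theta+2$. As $\theta_{k_0}\ge\half$, we have $\theta_k\ge2i+\half$. By \eqref{eq:wait}, $1/(2\hat\mu_k)\le g+1-i$. Therefore
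$$\ell_{k_0+i}\ge2\mu_{k_0+i}\,\frac{2i+\frac12}{2g+\frac12}.$$
Both $\mu_{k_0+i}$ and the fraction increase with $i$. The mean of the fraction over $0\le i<g$ is $(g-\half)/(2g+\half)\ge\frac15$. Chebyshev's sum inequality finishes the proof.
\end{proof}

\begin{remark}[Rational parameters]\label{rem:rational}
The rest of the square is easily classified. If both parameters are rational, all points are periodic. Suppose $\alpha$ is irrational and $\beta=p/q$ in lowest terms. Hooper's renormalization applies whenever $0<\beta<\half$, and it preserves the property $M<1$. The map $f$ replaces the denominator $q$ by $q-2p$. So $\beta_k$ eventually equals $0$ if $q$ is odd, and $\half$ if $q$ is even. In the first case no point of the renormalized map is periodic, and in the second its fourth power is the identity. Thus $M<1$ if and only if $q$ is odd.
\end{remark}

\section{Invariant measures}\label{sect:measures}
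\subsection{Drift}
Let $\sM$ be the set of $\Theta$-invariant probability measures on $\sZ$. It is nonempty, compact and convex. The \emph{drift} of $\nu\in\sM$ is the integral of the step vector of the walk. The \emph{shadow} of $\nu$ is the joint law of $x$, $y$, $\omega_0$, $\eta_0$ and the direction $\hh$ or $\vv$. The shadow determines $\pi_*\nu$.

For a sequence $\omega$, write $\omega^*_i=\omega_{-i}$. The maps
\begin{equation}\label{eq:sym}
(\omega,\eta)\mapsto(\omega^*,-\eta)\qquad\text{and}\qquad(\omega,\eta)\mapsto(-\omega,\eta^*)
\end{equation}
act on $X_0$ and commute with $\Theta$. The first reverses the horizontal drift, and the second reverses the vertical drift.

\begin{proposition}[Rigidity]\label{prop:rigid}
Two measures in $\sM$ with the same drift have the same shadow. Every measure in $\sM$ gives positive mass to every floor of every level.
\end{proposition}

\begin{proposition}[Drift Criterion]\label{prop:drift}
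Some measure in $\sM$ has nonzero horizontal drift if and only if $\sum_kn_k/(m_k+1)<\infty$. The symmetric statement holds for vertical drift.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:measures} given these propositions]
Suppose the first series in \eqref{eq:two} converges. Then $m_k\ge n_k\ge1$ for infinitely many $k$. So the second series diverges, and $M=1$ by Theorem \ref{thm:criterion}. The same holds with the two series exchanged. Using \eqref{eq:sym}, we see that the drifts form a nondegenerate segment if \eqref{eq:two} holds, and a single point otherwise. By Proposition \ref{prop:rigid}, the shadows also lie on a segment.

We next show that no $\nu\in\sM$ charges the set $\{x\in\{0,\half\}\}$. If one does, then an ergodic one does. There are four sequences $\omega$ over $\{0,\half\}$. They are distinguished by $(x,\omega_0)$, and they lie in different shift orbits. An ergodic measure therefore charges at most one of them. The group generated by \eqref{eq:sym} permutes these four sequences transitively. We would thus obtain four linearly independent shadows, which cannot lie on a segment. The same argument applies to $y$.

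So for $\nu\in\sM$, almost every orbit avoids the discontinuities of $\chi$, and projects to an aperiodic orbit of $\Psi$. Thus $\pi_*\nu$ is an invariant probability measure on $\sA$, and $\sA\neq\emptyset$. Conversely, every invariant probability measure on $\sA$ lifts to $\sM$ by the $\chi$-coding. The drift of $\nu$ determines $\pi_*\nu$, and equals the integral of the $N$-coordinate with respect to $\pi_*\nu$. Hence the invariant probability measures on $\sA$ are affinely parameterized by their drifts. This gives the number of ergodic measures. If $M<1$ there is only one, and it must be the normalized restriction of $\lambda$.

Finally, lift a forward orbit in $\sA$ to $\sZ$. Every limit of its empirical measures lies in $\sM$. This gives equidistribution in the uniquely ergodic case. In all cases such a limit charges every floor, so the orbit visits every floor. The floors of level $k$ cover $\sZ$, and the diameters of their projections tend to zero. So the orbit is dense in $\sA$.
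\end{proof}

\subsection{Proofs}
Fix $\nu\in\sM$, and let $\nu_k$ be its pullback to $X_k$ under $\iota^k$. This measure is $\Theta$-invariant. A floor of level $k$ has $\nu$-measure equal to the $\nu_k$-measure of its type. The horizontal and vertical halves of $X_k$ have the same $\nu_k$-measure, which we call $c_k$. We have $c_0=\half$ and $c_k>0$. Also $c_k\to0$, because $\bigcap_k\iota^k(X_k)$ is finite and $\nu$ has no atoms.

The masses at level $k$ are obtained from those at level $k+1$ by Theorem \ref{thm:ren}(3) and \eqref{eq:count}. The difference $\nu_k(\hh^e_{-+})-\nu_k(\hh^e_{+-})$ is seen to be independent of $k$, so it is zero. The same holds for vertical turns.

Let $c^e_k$ be the total mass of the horizontal types of sign $e$. Let $a_k^e$ be the mass of the horizontal turns of sign $e$, and $b^e_k$ that of the vertical turns. Put $a_k=a_k^++a_k^-$ and $b_k=b_k^++b_k^-$. We use a bar for the difference between the signs $+$ and $-$, so that $\bar c_0$ is the horizontal drift. The counts \eqref{eq:count} now give
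\begin{gather}
a^e_k=2m_kc^e_{k+1}+r_ka^e_{k+1},\qquad c^e_k=c^e_{k+1}+a^e_k+\half b_k,\label{eq:dual}\\
\nu_k(\hh^e_{++})-\nu_k(\hh^e_{--})=\nu_{k+1}(\hh^e_{++})-\nu_{k+1}(\hh^e_{--})+\half\bar b_k,\label{eq:straight}
\end{gather}
together with their vertical counterparts. Adding up the floors and using Lemma \ref{lem:cone},
\begin{equation}\label{eq:cW}
1=a_k\Ht_k+(c_k-a_k)\Hs_k+b_k\Vt_k+(c_k-b_k)\Vs_k\ge\half c_kW_k.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
We first show that $a_k,b_k,c_k$ do not depend on $\nu$. Put $(\xi_k,\zeta_k)=(a_k/c_k,b_k/c_k)\in[0,1]^2$. Summing \eqref{eq:dual} over $e$ gives $c_k=c_{k+1}+a_k+b_k$ and
$$(\xi_k,\zeta_k)=\Gamma(2m_k+r_k\xi_{k+1},\,2n_k+s_k\zeta_{k+1}),\qquad\Gamma(\xi,\zeta)=\frac{(\xi,\zeta)}{1+\xi+\zeta}.$$
At a point of the nonnegative quadrant with $\xi+\zeta=S$, the derivative of $\Gamma$ has $\ell^1$ operator norm at most $(1+2S)/(1+S)^2$. This is at most $1$, and at most $\frac34$ when $S\ge1$. So the map of $[0,1]^2$ taking $(\xi_{k+1},\zeta_{k+1})$ to $(\xi_k,\zeta_k)$ never expands $\ell^1$ distances, and it contracts them by $\frac34$ when $k$ is active. There are infinitely many active times. Hence $(\xi_k,\zeta_k)$ does not depend on $\nu$, and neither does $c_{k+1}=(1-\xi_k-\zeta_k)c_k$.

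Taking differences in \eqref{eq:dual} and using \eqref{eq:digits}, we find
$$\bar a_k-2\alpha_k\bar c_k=r_k(1-2\alpha_k)(\bar a_{k+1}-2\alpha_{k+1}\bar c_{k+1}).$$
The absolute value of the left side is therefore nondecreasing in $k$. It tends to zero, so it vanishes. Since $\bar c_k=\bar c_{k+1}+\bar a_k$, we obtain
\begin{equation}\label{eq:bar}
\bar c_k=D^\alpha_k\bar c_0,\qquad\bar a_k=2\alpha_k\bar c_k.
\end{equation}
The vertical quantities satisfy the symmetric equations. By \eqref{eq:straight}, the difference $\nu_k(\hh^e_{++})-\nu_k(\hh^e_{--})$ equals $\half\sum_{i\ge k}\bar b_i$. So the drift determines all sixteen masses at every level, and hence the mass of every floor. On a floor, $\omega_0$, $\eta_0$ and the direction are constant, and the oscillation of $(x,y)$ tends to zero with the level. So these masses determine the shadow.

For positivity, note that $a_k^e\ge c_{k+1}^e$ if $m_k\ge1$, while $a^e_k=a^e_{k+1}$ if $m_k=0$. Summing over $e$ shows that $a_k>0$ for all $k$, and likewise $b_k>0$. Then $c_k^e\ge b_k/2>0$, and it follows that $a_k^e>0$ for all $k$. So horizontal turns have positive mass. By \eqref{eq:count}, each straight type $\hh^e_{pp}$ has mass at least $\nu_{k+1}(\hh^e_{-+})>0$. The vertical types are symmetric.
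\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
Define $E_k=D^\alpha_k\big((1-2\alpha_k)W_k+2\alpha_kP_k\big)$. By \eqref{eq:digits} and \eqref{eq:cocycle}, $E_{k+1}=E_k+2n_kQ_kD^\alpha_{k+1}$. That is,
$$\frac{E_{k+1}}{E_k}-1=\frac{2n(1-2\alpha)Q}{(1-2\alpha)W+2\alpha P}.$$
By Lemma \ref{lem:cone}, the denominator is at most $3Q$. It is at least $Q/6$ when $m\ge1$. Also $\frac1{2(m+1)}\le1-2\alpha\le\frac1{m+1}$. If $\sum n_k/(m_k+1)$ converges, then for large $k$ the condition $n_k\ge1$ forces $m_k\ge1$. It follows that the nondecreasing sequence $E_k$ is bounded if and only if this series converges.

Now let $k$ run through the times with $m_{k-1}\ge1$. By \eqref{eq:reset} and \eqref{eq:A},
$$\half D^\alpha_kW_k\le E_k\le\tfrac32D^\alpha_kW_k,\qquad A_kD^\alpha_k\ge\tfrac23.$$
For any $\nu\in\sM$, equations \eqref{eq:bar} and \eqref{eq:cW} give
$$|\bar c_0|\le\frac{c_k}{D_k^\alpha}\le\frac2{D^\alpha_kW_k}\le\frac3{E_k}.$$
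So the horizontal drift is zero if $E_k\to\infty$.

Suppose instead that $E_k$ is bounded. Consider an orbit segment climbing the tower of type $\hh^+_{++}$. Its length $\Hs_k$ tends to infinity, and its mean horizontal displacement is
$$A_k/\Hs_k\ge A_k/W_k\ge1/(3E_k).$$
The segment lies in the closed set $\sO_k$. So any limit of the empirical measures of these segments belongs to $\sM$, and has positive horizontal drift.
\end{proof}

\section{Dynamics on the parameter space}\label{sect:param}
For a word $w$ of $k$ digits, let $g_w$ be the corresponding inverse branch of $f^k$, defined on $[0,\half]$. The numbers $A_k$ and $\hat A_k$ depend only on $w$. Since $|f'(t)|=(1-2t)^{-2}$, equation \eqref{eq:A} gives
\begin{equation}\label{eq:deriv}
|g_w'(x)|=\big((1-2x)A_k+2x\hat A_k\big)^{-2}.
\end{equation}
Put $\lambda_w=\min|g_w'|$. If $w$ ends with an active digit, then $\max|g_w'|\le9\lambda_w$ by \eqref{eq:reset}. If $w$ contains $J$ active digits, then $\lambda_w\le4^{-J}$. If $w$ consists of $l$ idle digits, then $\lambda_w=(1+l)^{-2}$.

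We use the mass distribution principle \cite[Ch.~4]{Fal}: a set carrying a probability measure which gives mass at most $\rho^{\delta-o(1)}$ to every ball of radius $\rho$ has Hausdorff dimension at least $\delta$.

\subsection{Level sets}
Define $F_k=W_k/(2A_kB_k)$. Unlike $u_k$, this number depends only on the first $k$ digits of $\alpha$ and $\beta$. A \emph{prefix} is a pair of words of a common length $T_0$ which are either both empty or both end with an active digit.

\begin{proposition}[Steering]\label{prop:steer}
Fix a prefix and a number $\tau$ with $0<\tau<F_{T_0}$. The irrational pairs which begin with this prefix and satisfy $1-M=\tau$ form a set of Hausdorff dimension two.
\end{proposition}

This implies Theorem \ref{thm:level}. Indeed, the empty prefix has $F_0=1$, and every nonempty open set contains all the pairs beginning with some prefix.

\begin{proof}
Fix $0<\delta<1$. We will choose most digits at random, and use the remaining ones to control $M$.

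\emph{The random digits.} Consider the words which contain exactly $J$ active digits and end with one. The intervals $g_w([0,\half])$ have disjoint interiors and cover the irrationals. Choose a finite set $\sF$ of these words whose intervals have total length at least $\frac14$. Then $\sum_{\sF}\lambda_w\ge\frac1{18}$, and so $\sum_\sF\lambda_w^\delta\ge4^{J(1-\delta)}/18\ge1$ once $J$ is large. Fix such a $J$, and a probability vector on $\sF$ which gives each $w$ weight at most $\lambda_w^\delta$. Let $L$ be the greatest length of a word in $\sF$.

We extend the prefix in stages $i=1,2,\dots$. In stage $i$, both itineraries first receive $\gamma_i$ idle digits. Then one of them receives $i^3$ independent random words from $\sF$, while the other remains idle. The random words go to $\alpha$ when $i$ is odd and to $\beta$ when $i$ is even. Let $T_i$ be the time at which stage $i$ ends, and let $\Lambda_i=T_i-T_{i-1}$. Both resulting parameters are irrational.

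\emph{The effect of one stage.} Take $i$ odd; the even case is symmetric. Let $\xi=P/W$ and $\zeta=\hat A/A$ at time $T_{i-1}$. By \eqref{eq:reset} and Lemma \ref{lem:cone}, $\xi\in[\half,\frac52]$. Also $\zeta-\Lambda_{i-1}\in[\half,\frac32]$, where we set $\Lambda_0=0$.

During the stage, $B$ is constant, and $(W,P)$ and $(A,\hat A)$ are transformed by the same nonnegative matrices
$$(W,P)\mapsto\big(W+2mP,\ W+(2m+r)P\big).$$
The initial idle digits add $\gamma_i$ to both ratios. The random words then replace $W$ by a positive multiple of $\kappa W+P$, where $\kappa$ depends only on these words. We have $0\le\kappa\le L$. Indeed, after $l<L$ idle digits and one active digit, the coefficient of $W$ is at most $l+1$ times that of $P$ in both coordinates, and later digits preserve this. Therefore
\begin{equation}\label{eq:stage}
\frac{F_{T_i}}{F_{T_{i-1}}}=1-\varepsilon_i,\qquad\varepsilon_i=\frac{\zeta-\xi}{\kappa+\zeta+\gamma_i}.
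\end{equation}

\emph{The choice of pauses.} Put $e_i=1-\tau/F_{T_i}$. Since $|\varepsilon_1|\le2/\gamma_1$, we can fix $\gamma_1\ge\max(L,4)$ so that $e_1>0$ for each of the finitely many outcomes of stage one. For $i\ge2$, set
$$\gamma_i=\lceil4\Lambda_{i-1}/e_{i-1}\rceil.$$
Assume inductively that $0<e_{i-1}<1$ and $\Lambda_{i-1}\ge\max(L,4)$. Then $\Lambda_{i-1}/2\le\zeta-\xi\le2\Lambda_{i-1}$ and $\kappa+\zeta+\gamma_i\le7\Lambda_{i-1}/e_{i-1}$. Hence
$$e_{i-1}/14\le\varepsilon_i\le e_{i-1}/2.$$
As $e_i=(e_{i-1}-\varepsilon_i)/(1-\varepsilon_i)$, we get $e_{i-1}/2\le e_i<e_{i-1}$, and the induction continues.

If $e_i$ did not tend to zero, \eqref{eq:stage} would force $F_{T_i}\to0$, contrary to $F_{T_i}>\tau$. So $F_{T_i}\to\tau$. Moreover $e_i\ge2^{1-i}e_1$, which gives $\Lambda_i\le C2^i\Lambda_{i-1}+Li^3$. Thus
\begin{equation}\label{eq:T}
T_i\le e^{Ci^2}.
\end{equation}
Here and below, constants do not depend on the random words.

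By \eqref{eq:U} and \eqref{eq:A},
$$\frac{u_k}{F_k}=\frac{1+2\alpha_k(P_k/W_k-1)+2\beta_k(Q_k/W_k-1)}{\big(1+2\alpha_k(\hat A_k/A_k-1)\big)\big(1+2\beta_k(\hat B_k/B_k-1)\big)}.$$
At $k=T_i$, the four ratios on the right are $O(\Lambda_i)$. By \eqref{eq:wait}, both $\alpha_k$ and $\beta_k$ are at most $1/(2\gamma_{i+1})\le e_i/(8\Lambda_i)$. So $u_{T_i}/F_{T_i}\to1$, and $1-M=\tau$ for every outcome of the random words.

\emph{The dimension.} After the prefix, the itinerary of $\alpha$ consists of its random words, with a run of idle digits inserted before the words of each odd stage $i$. This run has length at most $e^{Ci^2}$ by \eqref{eq:T}. Call any list of lengths obeying these bounds a \emph{schedule}. For an interval $I$ of small length $\rho$, let $\mathcal E(I)$ be the event that some schedule, applied to the random words of $\alpha$, produces a number in $I$. Define $\mathcal E'(I')$ in the same way for $\beta$. These two events are independent, although $\alpha$ and $\beta$ are not.

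Stop the words $w_1,w_2,\dots$ of $\alpha$ at the first $l$ with $\lambda_{w_1}\cdots\lambda_{w_l}\le\rho$. Each possible stopped list has probability at most $\rho^\delta$. Since $l=O(\log(1/\rho))$, it involves only the stages up to some $i_\rho=O(\log^{1/4}(1/\rho))$. The number of schedules for these stages is at most $\exp(O(i_\rho^3))=\rho^{-o(1)}$.

Fix one of these schedules. The stopped lists then determine intervals with disjoint interiors, because no word of $\sF$ is an initial segment of another. By the chain rule, these intervals have length at least $\rho\exp(-O(i_\rho^3))=\rho^{1+o(1)}$. So at most $\rho^{-o(1)}$ of them meet $I$. Summing over schedules, $\mathcal E(I)$ has probability at most $\rho^{\delta-o(1)}$. The same holds for $\mathcal E'(I')$.

By independence, $(\alpha,\beta)$ lies in a given square of side $\rho$ with probability at most $\rho^{2\delta-o(1)}$. So the dimension is at least $2\delta$. Now let $\delta\to1$.
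\end{proof}

\subsection{Typical parameters}
We use two results of \cite[\S9.2]{H13}. The map $f$ preserves the infinite measure $d\mathfrak m=\frac{dx}{x(1-x)}$ on $(0,\half)$, and $f\times f$ is conservative. Define
$$\rho_k=\max(D^\alpha_k,D^\beta_k),\qquad\epsilon_k=\min(\alpha_k,\beta_k,\half-\alpha_k,\half-\beta_k).$$

\begin{lemma}[Typical Orbits]\label{lem:typical}
For almost every $(\alpha,\beta)$, we have $\epsilon_k\ge k^{-2}$ for large $k$, and both $\log k$ and $\log(1/u_k)$ are $o(\log(1/\rho_k))$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:typical} given the lemma]
Take $\nu\in\sM$. We saw in section \ref{sect:measures} that $\pi_*\nu$ is carried by $\sA$. By \eqref{eq:cocycle}, $P_k$ and $Q_k$ are at most $(k+1)W_k$. So \eqref{eq:U} gives $U_k\le(P_k+Q_k)/2\le(k+1)W_k$. By \eqref{eq:cW}, a floor of level $k$ has $\nu$-measure at most
$$2/W_k\le2(k+1)d_k/u_k.$$
Its Lebesgue measure is at least $d_k\epsilon_k/4$, and its projection has diameter at most $\rho_k$.

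Given a ball of radius $\rho$, choose $k$ with $\rho_k\le\rho<\rho_{k-1}$. The floors whose projections meet the ball have total Lebesgue measure $O(\rho^2)$. Hence the ball has $\pi_*\nu$-measure
$$O\Big(\frac{k+1}{\epsilon_ku_k}\,\rho^2\Big).$$
Since $\rho_k\ge2\epsilon_{k-1}\rho_{k-1}$, the lemma shows that this is at most $\rho^{2-o(1)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:typical}]
Let $t_1<t_2<\cdots$ be the times at which $\alpha$ is active. Given the digits up to time $t_j$, the distortion bound shows that $\alpha_{t_j+1}$ has density at most $18$. By the Borel--Cantelli lemma, almost surely $\alpha_{t_j+1}\ge j^{-2}$ for large $j$. Then $t_{j+1}-t_j\le j^2$ by \eqref{eq:wait}. For $t_j<k\le t_{j+1}$ we conclude that
$$\alpha_k\ge j^{-2}\ge k^{-2},\qquad k=O(j^3),\qquad D^\alpha_k\le2^{-j}.$$
Lebesgue measure is dominated by the invariant measure $\mathfrak m$, so the event $\half-\alpha_k<k^{-2}$ has probability $O(k^{-2})$. Almost surely it occurs only finitely often. The same arguments apply to $\beta$. This proves the claims about $\epsilon_k$ and $\log k$.

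Next we show that $f\times f$ is ergodic. Let $S$ be an invariant set of positive measure. By the martingale convergence theorem, for almost every point of $S$ the density of $S$ in the level $k$ cylinder around that point tends to one. By conservativity, almost every point also has the following property for some $L$: there are infinitely many $k$ for which both itineraries have an active digit among the times $k-L,\dots,k-1$. For these $k$, equations \eqref{eq:reset} and \eqref{eq:deriv} show that $(f\times f)^k$ maps the cylinder onto the whole square with distortion bounded in terms of $L$. So the complement of $S$ is null.

Finally, by the Loss Lemma,
$$\log(1/u_k)\le\sum_{i<k}\varphi(\alpha_i,\beta_i),\qquad\varphi(x,y)=\log\frac{1+2\min(x,y)}{1-2\min(x,y)}.$$
The function $\varphi$ is integrable for $\mathfrak m\times\mathfrak m$, since $\min(x,y)/(xy)$ is Lebesgue integrable and $\varphi$ has only a logarithmic singularity at $(\half,\half)$. On the other hand, $\log(1/D^\alpha_k)$ and $\log(1/D^\beta_k)$ are the Birkhoff sums of $-\log(1-2x)$ and $-\log(1-2y)$. These positive functions have infinite integral, because $\mathfrak m$ is infinite. Hopf's ratio ergodic theorem \cite[\S2.2]{Aar} gives $\log(1/u_k)=o(\log(1/\rho_k))$ almost everywhere.
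\end{proof}

\end{document}
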